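\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\rem}{\medskip\noindent{\bf Remark. }}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mfc}{m_{\mathrm{fc},t}}
\newcommand{\rfc}{\rho_{\mathrm{fc},t}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
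\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{\bf A short proof of fixed energy universality\\ for Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be deterministic and let $W$ be a GOE matrix. Landon, Sosoe and Yau proved that the local correlation functions of $V+\sqrt t\,W$ at a fixed energy approach those of the GOE at a polynomial rate, once $t$ is polynomially larger than the scale down to which the density of states of $V$ is regular. We give a short, self-contained proof with an explicit exponent. It uses no coupling, homogenization or reverse heat flow. Log-convexity of the spherical integral yields the microscopic loop equations with a polynomially small error. An elementary stability estimate for the differential equations of Bourgade and Huang then turns this error into a rate of convergence.
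\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The Wigner--Dyson--Mehta conjecture \cite{Mehta} predicts that, on the scale of the mean spacing, the bulk eigenvalues of a large real symmetric random matrix behave like those of the Gaussian Orthogonal Ensemble (GOE). One speaks of \emph{fixed energy universality} when the correlation functions converge around a given energy $E$, and of \emph{averaged energy universality} when they must first be averaged over a window of energies.

A central step in the dynamical approach to this conjecture \cite{ESY} is to treat matrices $V+\sqrt t\,W$ with a small Gaussian component. Their eigenvalues are distributed as Dyson Brownian motion (DBM) at time $t$. For complex Hermitian matrices an explicit formula is available \cite{Joh01,EPRSY}. In the real case, fixed energy universality was first proved for generalized Wigner matrices by Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY}. For general initial data, averaged energy universality was obtained in \cite{LY,ES}. Landon, Sosoe and Yau \cite{LSY} then proved fixed energy universality for locally regular $V$, at almost optimal times and with a polynomial rate.

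The proof in \cite{LSY} starts from the local law of \cite{LY} and couples two DBM flows. It develops a homogenization theory for their difference, which requires short-range approximations, finite speed estimates and heat kernel bounds. It then proves a mesoscopic central limit theorem for test functions without decay, and concludes by a reverse heat flow argument. Bourgade \cite{Bou} later found a much shorter analysis of the coupled flows for Wigner initial data. This concerns the homogenization step, and not the passage from there to a fixed energy.

A second approach is based on loop equations, whose rigorous use in random matrix theory goes back to Johansson \cite{Joh98}. Bourgade and Huang \cite{BH} showed that the microscopic loop equations characterize the $\mathrm{Sine}_\beta$ process for rational $\beta$. They convert the equations into a linear differential system for ratios of characteristic polynomials, construct all of its solutions, and identify the relevant one by its behavior at infinity. Riabov \cite{Ria} extended the characterization to all $\beta>0$ by an induction and maximum principles. The resulting criteria give convergence in distribution, without a rate. Moreover, for non-invariant models the derivation of the loop equations may require information on eigenvectors. In \cite{GHW}, for example, this is a form of quantum unique ergodicity deduced from a two-resolvent local law.

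In this paper we prove the theorem of \cite{LSY}, including its rate, by way of the loop equations. There are two new ingredients. The first replaces eigenvector estimates. The eigenvalues of $V+\sqrt t\,W$ form a log-gas in which $V$ enters through a spherical integral. This integral is symmetric and log-convex, so the force it exerts on a particle is monotone in the position of the particle. A monotone force is controlled pointwise by its mesoscopic averages, and these are given by the local law.

The second ingredient replaces the characterization theorem. We do not solve the differential system of \cite{BH}. We apply it to the difference of two ensembles and integrate along finitely many vertical paths. A contraction estimate shows that the difference is polynomially small, with an exponent that does not depend on the order of the correlation function.

Several ideas are borrowed. The observables of Section \ref{sec:ratio}, the fact that the loop equations close on them, and the use of the local law as a boundary condition at infinity are due to \cite{BH}; related systems for finite $\beta$-ensembles appear in \cite{DL}. Integrating growing modes backward and decaying modes forward is Levinson's method \cite{Lev}. We prove the local law with the random characteristics of von Soosten and Warzel \cite{SW1,SW2}; see \cite{HL} for rigidity of DBM by deterministic characteristics. No theorem from these works is assumed. Beyond the definition of the free convolution, we use only textbook analysis and probability.

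\subsection{Overview}

Section \ref{sec:model} states the theorem and outlines the argument. The local law is proved in Section \ref{sec:ll}, and the loop equation in Section \ref{sec:loop}. Section \ref{sec:ratio} compares the moments of the Stieltjes transforms of the two ensembles, and Section \ref{sec:main} deduces the theorem. Appendix \ref{a:free} checks the two properties of the free convolution that we need.

\section{Model}\label{sec:model}

Let $V=\diag(V_1,\dots,V_N)$ be real and deterministic, and put $m_V(z)=N^{-1}\sum_j (V_j-z)^{-1}$. Let $W$ be a GOE matrix, normalized by $\ee[W_{ij}^2]=(1+\delta_{ij})/N$. We study
\[
H_t=V+\sqrt t\,W .
\]

\begin{defn}
Fix constants $0<c_1\le C_1$, and let $g,G\in[N^{-1},1]$ depend on $N$. We call $V$ $(g,G)$-regular if
\begin{equation}\label{e:reg}
c_1\le \Im m_V(E+\ii\eta)\le C_1,\qquad |E|\le G,\quad g\le\eta\le 10 .
\end{equation}
\end{defn}

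\rem The definition in \cite{LSY} also asks that $\|V\|\le N^C$, $N^{\delta-1}\le g\le N^{-\delta}$ and $G\le N^{-\delta}$. We do not need these conditions.

\subsection{Free convolution}

For $\Im z>0$, let $\mfc(z)$ be the unique solution in the upper half-plane of
\[
\mfc(z)=m_V\big(z+t\,\mfc(z)\big).
\]
It is the Stieltjes transform of the density $\rfc(E)=\pi^{-1}\lim_{\eta\downarrow0}\Im\mfc(E+\ii\eta)$; see \cite{Biane}. The choice $V=0$, $t=1$ gives the GOE and the semicircle density $\rsc(E)=(2\pi)^{-1}\sqrt{(4-E^2)_+}$.

\subsection{Fixed energy universality}

Write $p^{(k)}_{H_t}$ and $p^{(k)}_{GOE}$ for the $k$-variable marginals of the symmetrized eigenvalue densities of $H_t$ and $W$. The following is the main theorem of \cite{LSY}, with an explicit exponent.

\begin{thm}\label{t:main}
Let $\sigma>0$ and $0<q<1$, and put $\kappa=\sigma/18$. Let $V$ be $(g,G)$-regular, and suppose that
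\[
gN^{\sigma}\le t\le N^{-\sigma}G^2,\qquad |E|\le qG .
\]
For every $k$ and every $O\in C_c^\infty(\rr^k)$ there is a constant $C$ such that, for all large $N$,
\begin{multline*}
\bigg|\frac1{\rfc(E)^k}\int O(\alpha)\,p^{(k)}_{H_t}\Big(E+\frac{\alpha_1}{N\rfc(E)},\dots,E+\frac{\alpha_k}{N\rfc(E)}\Big)\dd\alpha\\
-\frac1{\rsc(E)^k}\int O(\alpha)\,p^{(k)}_{GOE}\Big(E+\frac{\alpha_1}{N\rsc(E)},\dots,E+\frac{\alpha_k}{N\rsc(E)}\Big)\dd\alpha\bigg|\le CN^{-\kappa}.
\end{multline*}
The constant $C$ and the lower bound on $N$ depend only on $k,O,\sigma,q,c_1,C_1$.
\end{thm}

\rem The further results of \cite{LSY}, on pathwise homogenization, multitime correlations, mesoscopic statistics and $\beta$-ensembles, are not considered here.

\subsection{Rescaling}

We treat both ensembles in the same way. Let $(V,t)$ be either as in Theorem \ref{t:main} or equal to $(0,1)$. With $\rho=\rfc(E)$, set
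\[
X=\pi\rho N(H_t-E),\qquad A=\pi\rho N(V-E)=\diag(A_j),\qquad T=(\pi\rho)^2Nt .
\]
We may realize $X$ as $A+B_T$, where $B_u$ is a real symmetric matrix Brownian motion with $\ee[(B_u)_{ij}^2]=(1+\delta_{ij})u$. The regularity of $V$ enters only through the next lemma, which is proved in Appendix \ref{a:free}.

\begin{lem}\label{l:free}
For both ensembles and all large $N$ we have $cN^\sigma\le T\le CN$. Moreover, there are a constant $c_0\in(0,1]$ and a real number $b=b_N$ such that $\omega_0=T(b+\ii)$ satisfies
\begin{equation}\label{e:free}
\sum_j\frac1{A_j-\omega_0}=b+\ii,\qquad T^3\sum_j\frac1{|A_j-\omega_0|^4}\ge c_0 .
\end{equation}
\end{lem}

Let $x=(x_1,\dots,x_N)$ be the eigenvalues of $X$, listed in random order. Our basic object is
\[
s(z)=\sum_i\frac1{x_i-z}-b .
\]

\subsection{Proof strategy}

\begin{enumerate}
\item {\bf Local law.} We show that $|s(z)-\ii|\le C(\log N)^{3/4}/\Im z$ on a half-disc of polynomial radius. Since $(\log N)^{3/4}=o(\log N)$, normalized ratios of characteristic polynomials are then of size $N^{o(1)}$.

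\item {\bf Loop equation.} Integration by parts in $x$ gives an identity for $s^2+s'+1+R$, where $R$ contains all the dependence on $V$. A Gaussian second moment bound shows that $R$ is small at two mesoscopic points. Monotonicity of the force then shows that $R$ is small at microscopic points.

\item {\bf Comparison.} The loop equation gives a first order linear system for averaged ratios of characteristic polynomials. Far from the real axis, the two ensembles can be compared by the local law. The system carries this comparison back to the microscopic scale.
\end{enumerate}

\subsection{Notation}

We always take $N$ large, and use the parameters
\[
\ell=(\log N)^{3/4},\qquad L=N^{\sigma/17},\qquad K=L^8 .
\]
By Lemma \ref{l:free}, $K^2=o(T)$. The letters $c,C$ denote positive constants independent of $N$, and $a\asymp a'$ means $ca'\le a\le Ca'$. We write $a\prec a'$ if $|a|\le C_\delta N^\delta a'$ for every $\delta>0$. This is a deterministic relation: when used on an event, it holds uniformly on that event. Note that $\e^{C\ell}\prec1$. An event has \emph{overwhelming probability} if its complement has probability $\OO(N^{-D})$ for every $D$.

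\section{Local law}\label{sec:ll}

In this section and the next we consider either one of the two ensembles. Let
\[
\cD=\{z:\ |\Re z|\le 6K,\ \ell\le\Im z\le 6K\}.
\]

\begin{thm}\label{t:ll}
With overwhelming probability, $|s(z)-\ii|\le \ell/\Im z$ for all $z\in\cD$.
\end{thm}

\subsection{Random characteristics}

Let $\sG_u(z)=(A+B_u-z)^{-1}$ and $S_u=\tr\sG_u$, so that $s=S_T-b$. Put
\[
\Phi(\omega)=\omega-TS_0(\omega),\qquad \cB=\{\omega:|\omega-\omega_0|\le c_0T/16\}.
\]
By \eqref{e:free}, $\Phi(\omega_0)=0$ and $\sum_j|A_j-\omega_0|^{-2}=1/T$. Hence
\[
\Re\Phi'(\omega_0)=T\sum_j\Big(\frac1{|A_j-\omega_0|^{2}}-\Re\frac1{(A_j-\omega_0)^{2}}\Big)=2T^3\sum_j\frac1{|A_j-\omega_0|^4}\ge 2c_0 .
\]
On $\cB$ we have $|A_j-\omega|\ge|A_j-\omega_0|/2\ge T/2$, so $|S_0'|\le4/T$ and $|S_0''|\le16/T^2$. It follows that
\begin{equation}\label{e:Phi}
\Re\Phi'\ge c_0,\qquad|\Phi'|\le5,\qquad \Im S_0\ge 3/4\qquad\text{on }\cB .
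\end{equation}
The characteristic starting from $\omega$ is the solution of $\partial_u\gamma_u=-S_u(\gamma_u)$, $\gamma_0=\omega$. Its height $\eta_u=\Im\gamma_u$ decreases at the rate $\Im S_u(\gamma_u)$.

\begin{lem}\label{l:char}
With overwhelming probability, for all $\omega\in\cB$ and all $u\le T$ with $\eta_u\ge\ell$,
\[
|S_u(\gamma_u)-S_0(\omega)|\le\frac{\ell}{4\eta_u},\qquad |\gamma_u-\omega+uS_0(\omega)|\le(\log N)^2 .
\]
\end{lem}

\begin{proof}
For fixed $z$, It\^o's formula gives $\dd S_u=-\tr(\sG_u^2\,\dd B_u)+(S_uS_u'+\tr\sG_u^3)\dd u$. Along a characteristic the term $S_uS_u'$ cancels, and so
\[
S_u(\gamma_u)-S_0(\omega)=M_u+\int_0^u\tr\sG_v(\gamma_v)^3\,\dd v
\]
with $M$ a local martingale. We have $\tr|\sG_v(\gamma_v)|^2\,\dd v=-\dd\eta_v/\eta_v$ and $\|\sG_v(\gamma_v)\|\le1/\eta_v$. Thus the integral is at most $1/\eta_u$ in absolute value, and the quadratic variations of $\Re M$ and $\Im M$ are at most
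\[
2\int_0^u\tr|\sG_v(\gamma_v)|^4\,\dd v\le\eta_u^{-2}.
\]
For dyadic $y\in[1,\eta_0]$, stop $M$ when the height reaches $y$. By the exponential martingale inequality, the stopped process exceeds $\ell/(20y)$ in absolute value with probability at most $4\e^{-c\ell^2}$. Take a union bound over $y$ and over an $N^{-5}$-net of $\cB$. With overwhelming probability, $|S_u(\gamma_u)-S_0(\omega)|\le\ell/(8\eta_u)$ for every $\omega$ in the net, as long as $\eta_u\ge1$.

For two characteristics $\gamma$ and $\tilde\gamma$,
\[
\partial_u\log|\gamma_u-\tilde\gamma_u|\le|\tr\sG_u(\gamma_u)\sG_u(\tilde\gamma_u)|\le\tfrac12\tr\big(|\sG_u(\gamma_u)|^2+|\sG_u(\tilde\gamma_u)|^2\big)=-\tfrac12\partial_u\log(\eta_u\tilde\eta_u).
\]
The initial heights are at most $2T\le CN$. So a characteristic from $\cB$ stays within $CN^{-4}$ of one from the net as long as its height is at least $2$. Since $S_u$ is $N$-Lipschitz on $\{\Im z\ge1\}$, the first estimate follows.

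Together with \eqref{e:Phi}, it gives $\Im S_u(\gamma_u)\ge1/2$ while $\eta_u\ge\ell$. Hence $\int_0^u\dd v/\eta_v\le2\log(2T)$, and integrating the first estimate yields the second.
\end{proof}

\subsection{Proof of Theorem \ref{t:ll}}

Work on the event of Lemma \ref{l:char}. For $z\in\cD$, let $\omega(z)$ be the starting point of the characteristic with $\gamma_T=z$. It exists and is continuous in $z$, because heights increase under the backward flow. If $\omega(z)\in\cB$, then \eqref{e:Phi} and the lemma give
\begin{equation}\label{e:om}
c_0|\omega(z)-\omega_0|\le|\Phi(\omega(z))|\le|z|+(\log N)^2\le10K .
\end{equation}
As $K=o(T)$, the point $\omega(z)$ never lies on the boundary of $\cB$.

For $\omega=\omega_0+\ii K$, \eqref{e:Phi} gives $\Im\Phi(\omega)\ge c_0K$ and $|\Phi(\omega)|\le5K$. By the lemma, the characteristic from this point stays within $(\log N)^2$ of $\omega-uS_0(\omega)$, whose height is at least $c_0K$ for $u\le T$. It therefore survives until time $T$ and ends in $\cD$. Since $\cD$ is connected, $\omega(z)\in\cB$ for every $z\in\cD$. Finally, by \eqref{e:om} and $K^2=o(T)$,
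\[
|s(z)-\ii|\le|S_T(z)-S_0(\omega(z))|+|S_0(\omega(z))-S_0(\omega_0)|\le\frac{\ell}{4\Im z}+\frac{CK}T\le\frac{\ell}{\Im z}.
\]
This proves the theorem. \qed

\subsection{Cut-off}

We will integrate by parts, so we need a Lipschitz version of the event in Theorem \ref{t:ll}. Define
\[
\Lambda(x)=\sup_{z\in\cD}\frac{\Im z}{\ell}\,|s(z)-\ii|,\qquad \Theta=\min\{1,(2-\Lambda)_+\},\qquad\Omega=\{\Lambda\le2\}.
\]
Then $\Theta$ is Lipschitz with $|\partial_i\Theta|\le1$, and $\Theta=1$ with overwhelming probability. Its gradient vanishes almost everywhere outside $\{0<\Theta<1\}$. On $\Omega$ we have
\begin{equation}\label{e:ll}
|s(z)-\ii\sgn\Im z|\le\frac{5\ell}{|\Im z|},\qquad |z|\le6K,\quad z\notin\rr .
\end{equation}
By conjugation, only the case $0<\eta=\Im z<\ell$ needs checking. Put $z'=\Re z+\ii\ell$. Then $|s(z')-\ii|\le2$ and $|x_i-z|\ge(\eta/\ell)|x_i-z'|$, so $|s(z)-s(z')|\le(\ell/\eta)\Im s(z')\le3\ell/\eta$.

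By \eqref{e:ll}, the Poisson integrals of the measures $K^{-1}\sum_i\delta_{x_i/K}$ tend to $1$ on an open half-disc, along any sequence of configurations in $\Omega$. These measures therefore converge vaguely to $\dd x/\pi$. In particular, on $\Omega$,
\begin{equation}\label{e:count}
\#\{i:|x_i|\le K\}\le K,\qquad \#\{i:\pm x_i\in[K,2K]\}\ge K/4\quad\text{for each sign}.
\end{equation}

\section{Loop equation}\label{sec:loop}

Let $D_z=\sum_i(x_i-z)^{-1}\partial_i$, where $\partial_i=\partial/\partial x_i$. The aim of this section is the following approximate loop equation.

\begin{thm}\label{t:loop}
There is a random function $\Xi(z)=\xi_0+\sum_i\xi_i/(x_i-z)$, equal to zero outside $\Omega$, with the following properties. If $z\notin\rr$ and $\varphi(x)$ is smooth and bounded with bounded gradient, then
\begin{equation}\label{e:loop}
\ee\big[\Theta\,(s(z)^2+s'(z)+1)\,\varphi\big]=2\,\ee[\Theta\, D_z\varphi]+\ee[\Xi(z)\varphi].
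\end{equation}
Moreover, $\|\Xi\|:=\sup_{|z|\le K/2,\,z\notin\rr}\min\{1,|\Im z|\}\,|\Xi(z)|$ satisfies $\ee\|\Xi\|\prec L^{-4}$.
\end{thm}

\subsection{The exact equation}

The matrix $X$ has density proportional to $\exp(-\tr(X-A)^2/4T)$. By Weyl's integration formula, the density of $x$ is proportional to
\[
\prod_{i<j}|x_i-x_j|\;\e^{-|x|^2/4T}\,\cI(x),\qquad \cI(x)=\int_{\mathrm O(N)}\exp\Big(\frac1{2T}\sum_i x_i\,(U^{\top}AU)_{ii}\Big)\dd U .
\]
Set
\[
h_i=2\partial_i\log\cI-2b,\qquad f_i=\frac{x_i}T-h_i,\qquad R(z)=\sum_i\frac{f_i}{x_i-z}-b^2-1 .
\]
The function $\log\cI$ is symmetric, and it is convex by H\"older's inequality. Apply the monotonicity of its gradient to $x$ and to the point obtained by exchanging $x_i$ and $x_j$. This gives
\begin{equation}\label{e:mono}
(h_i-h_j)(x_i-x_j)\ge0 .
\end{equation}

Next we integrate by parts in $\ee[D_z\varphi]$. This is allowed for bounded Lipschitz $\varphi$, since the density is locally Lipschitz and has Gaussian decay. With $S=s+b$, the identity
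\[
\sum_{i\ne j}\frac{2}{(x_i-z)(x_i-x_j)}=S'(z)-S(z)^2
\]
yields
\begin{equation}\label{e:exact}
2\,\ee[D_z\varphi]=\ee[Z(z)\varphi],\qquad Z=S^2+S'+\sum_i\frac{f_i-2b}{x_i-z}=s^2+s'+1+R .
\end{equation}
It remains to show that $R$ is small.

\subsection{Estimate on the mesoscopic scale}

\begin{lem}\label{l:meso}
Let $\cE=|R(\ii K)|+|R(2\ii K)|+K^{-1}$. Then $\ee[\mathbf 1_\Omega\,\cE]\le C\ell/K$.
\end{lem}

\begin{proof}
Give the symmetric matrices the Hilbert--Schmidt inner product, so that $B_T$ is a Gaussian vector with covariance $2T\cdot\mathrm{Id}$. View $\sG=(X-z)^{-1}$ as a vector field, and let $\delta(\sG)=\tr(B_T\sG)/2T-\operatorname{div}\sG$. Gaussian integration by parts, applied once and twice respectively, gives the standard relations
\[
\ee[\delta(\sG)\varphi]=\ee[\tr(\sG\nabla\varphi)],\qquad \ee|\delta(\sG)|^2\le\frac1{2T}\,\ee\|\sG\|_{HS}^2+\ee\|\nabla\sG\|_{HS}^2 .
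\]
If $\varphi$ is a symmetric function of the eigenvalues, then $\tr(\sG\nabla\varphi)=D_z\varphi$. Comparison with \eqref{e:exact} shows that $Z(z)$ is the conditional expectation of $2\delta(\sG)$ given the spectrum.

The derivative $\nabla\sG$ is the map $M\mapsto-\sG M\sG$. It has an orthonormal eigenbasis, with eigenvalues $-(x_i-z)^{-1}(x_j-z)^{-1}$ for $i\le j$. Hence $\|\nabla\sG\|_{HS}\le\|\sG\|_{HS}^2=\Im s(z)/\Im z$. Now let $z\in\{\ii K,2\ii K\}$. Then $\Im s(z)\le2$ on $\Omega$ and $\Im s(z)\le N$ always, so $\ee|Z(z)|^2\le CK^{-2}$. On $\Omega$ we also have $|s^2+s'+1|\le C\ell/K$ at these points, by \eqref{e:ll} and $|s'|\le\Im s/\Im z$. The claim follows from \eqref{e:exact}.
\end{proof}

\subsection{Estimate on the microscopic scale}

The next lemma is deterministic. It is the only place where \eqref{e:mono} is used.

\begin{lem}\label{l:micro}
On $\Omega$ we have $|R(z)|\prec K^{1/2}\cE/\min\{1,|\Im z|\}$ for all non-real $z$ with $|z|\le K/2$.
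\end{lem}

\begin{proof}
Put $y_i=x_i/K$ and $w_i=K^{-1}(y_i^2+1)^{-1}(y_i^2+4)^{-1}$. By partial fractions,
\[
3w_i=\Im\frac1{x_i-\ii K}-\frac12\Im\frac1{x_i-2\ii K},\qquad 3y_iw_i=\Re\frac1{x_i-\ii K}-\Re\frac1{x_i-2\ii K}.
\]
Thus \eqref{e:ll} gives
\begin{equation}\label{e:w}
\sum_iw_i=\frac16+o(1),\qquad\sum_iy_iw_i=o(1),\qquad\sum_i(1+y_i^2)w_i=\frac12\Im s(2\ii K)\le1 .
\end{equation}
The same identities show that $\sum f_iw_i$ and $\sum f_iy_iw_i$ are $\OO(\cE)$. Since $h_i=(K/T)y_i-f_i$ and $K/T\le\cE$, we get
\begin{equation}\label{e:hw}
\Big|\sum_ih_iw_i\Big|+\Big|\sum_ih_iy_iw_i\Big|\le C\cE .
\end{equation}

By \eqref{e:mono} there is a nondecreasing function $h$ on $\rr$ with $h(x_i)=h_i$. Let $h_*=h(0)$. Then $(h_i-h_*)y_i\ge0$ for all $i$, and so
\begin{equation}\label{e:J}
J:=\sum_i|h_i-h_*|\,|y_i|\,w_i=\sum_i(h_i-h_*)y_iw_i\le C\cE+o(1)|h_*| .
\end{equation}
If $0\le y_i<1$, then $|h_i-h_*|\le|h_j-h_*|$ for every $j$ with $y_j\in[1,2]$. By \eqref{e:count} there are at least $K/4$ such $j$, and each has $y_jw_j\ge1/(40K)$. The same reasoning applies on the negative axis. Therefore $|h_i-h_*|\le CJ$ whenever $|y_i|<1$, and so $\sum_i|h_i-h_*|w_i\le CJ$. Now \eqref{e:w} and \eqref{e:hw} give $|h_*|\le C\cE+CJ$. Combined with \eqref{e:J}, this yields $J+|h_*|\le C\cE$. In terms of $f_i$,
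\begin{equation}\label{e:f}
\max_{|y_i|<1}|f_i|+\sum_{|y_i|\ge1}|f_i|\,|y_i|\,w_i\le C\cE .
\end{equation}

To conclude, we use the identity
\[
R(z)=\Re R(\ii K)+\frac zK\Im R(\ii K)+\sum_if_i\,\frac{z^2+K^2}{(x_i-z)(x_i^2+K^2)} .
\]
The first two terms are $\OO(\cE)$. For $|y_i|\ge1$ the coefficient of $f_i$ is $\OO(|y_i|w_i)$, so these terms also contribute $\OO(\cE)$. By \eqref{e:f}, \eqref{e:count} and the Cauchy--Schwarz inequality, the remaining terms contribute at most
\[
C\cE\sum_{|y_i|<1}\frac1{|x_i-z|}\le C\cE\,\Big(K\,\frac{\Im s(z)}{\Im z}\Big)^{1/2}.
\]
The claim now follows from \eqref{e:ll}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loop}]
Apply \eqref{e:exact} to $\Theta\varphi$. This is \eqref{e:loop} with $\Xi(z)=2D_z\Theta-\Theta R(z)$. The first term of $\Xi$ is at most $2N/|\Im z|$ and vanishes with overwhelming probability. By Lemmas \ref{l:meso} and \ref{l:micro}, $\ee\|\Xi\|\prec K^{-1/2}=L^{-4}$.
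\end{proof}

\section{Ratios of characteristic polynomials}\label{sec:ratio}

We now compare the two ensembles. Write $\ee^{H_t}$ and $\ee^{GOE}$ for the two expectations. Under each of them, $s$ and $\Theta$ are defined with the corresponding value of $b$. Throughout this section $n$ is fixed, and constants may depend on it. The only inputs are the local law and Theorem \ref{t:loop}.

\begin{thm}\label{t:mom}
Fix $R_0>0$. There is a constant $C$ such that
\[
\Big|\ee^{H_t}\Big[\Theta\prod_{j=1}^ns(\zeta_j)\Big]-\ee^{GOE}\Big[\Theta\prod_{j=1}^ns(\zeta_j)\Big]\Big|\prec L^{-1}\big(\min_j|\Im\zeta_j|\big)^{-C},
\]
uniformly for $|\zeta_j|\le R_0$ and $0<|\Im\zeta_j|\le1$.
\end{thm}

\subsection{Differential equations}

For $z\notin\rr$, let $Y(z)=bz+\sum_i\log(x_i-z)$, with the principal branch of the logarithm. Then $Y'=-s$, and $P=\e^Y$ extends to an entire function. Following \cite{BH}, for $\bz=(z_1,\dots,z_{3n})$ we set
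\[
F(\bz)=\exp\Big(\sum_{k=1}^{3n}a_kY(z_k)\Big),\qquad a_k=\begin{cases}1,&k\le n,\\-1/2,&k>n.\end{cases}
\]
The exponents are chosen so that $\sum_ka_k=0$ and $1-2a_k=-1/a_k$. Abbreviate
\[
s_k=s(z_k),\qquad s_I=\prod_{k\in I}s_k,\qquad \cL_k=s_k^2+1-\frac{s'(z_k)}{a_k},\qquad \av{\Pi}=\ee^{H_t}[\Theta F\Pi]-\ee^{GOE}[\Theta F\Pi].
\]
For $I\subseteq\{1,\dots,3n\}$, the function $\av{s_I}$ is holomorphic on $\cc^n\times(\cc\setminus\rr)^{2n}$. The first $n$ variables may cross the real axis because $Ps=-P'$ is entire. For sign vectors $\tau\in\{\pm1\}^{3n}$, put
\[
\Psi_\tau(\bz)=\Big\langle\prod_{k}(s_k+\ii\tau_k)\Big\rangle,\qquad|\Psi|=\max_\tau|\Psi_\tau| .
\]
These products and the monomials $s_I$ are two bases of the same space of polynomials, so $|\Psi|\asymp\max_I|\av{s_I}|$. Finally, let
\[
d=\min_{j\ne k}|z_j-z_k|,\qquad \Delta=\max\big|\ee[\Xi(z_k)Fs_I]\big|,
\]
where the maximum is over the two ensembles, all $I$ and all $k\notin I$.

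\begin{lem}\label{l:ode}
Suppose that the $z_k$ are distinct and non-real. The following hold with constants depending only on $n$.
\begin{enumerate}
\item[(i)] If $0<\theta\le\min\{1,d\}$, then for all $I$ and $k$,
\[
\theta^{|I|}\,|\partial_{z_k}\av{s_I}|\le\frac C\theta\Big(\max_{I'}\theta^{|I'|}|\av{s_{I'}}|+\Delta\Big).
\]
\item[(ii)] Let $\tau^{k,j}$ be obtained from $\tau$ by replacing $\tau_k$ with $-\tau_j$. If $d\ge1$, then
\[
\partial_{z_k}\Psi_\tau=-\ii a_k\tau_k\Psi_\tau-\sum_{j\ne k}\frac{2a_ja_k}{z_k-z_j}\,\Psi_{\tau^{k,j}}+\OO\Big(\frac{|\Psi|}{d^2}+\Delta\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{e:dF}
\partial_{z_k}F=-a_ks_kF,\qquad\partial_{z_k}(s_kF)=a_k(1-\cL_k)F .
\end{equation}
We also have $D_{z_k}Y(z_k)=s'(z_k)$ and, for $j\ne k$,
\[
D_{z_k}Y(z_j)=\frac{s_k-s_j}{z_k-z_j},\qquad D_{z_k}s_j=\frac{s'(z_j)}{z_k-z_j}-\frac{s_k-s_j}{(z_k-z_j)^2}.
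\]
Let $\Pi$ be a linear combination, with bounded coefficients, of monomials $s_I$ with $k\notin I$. For $j\ne k$, write $\Pi=\Pi^j+s_j\Pi_j$, where $\Pi^j$ and $\Pi_j$ do not contain $s_j$. Apply \eqref{e:loop} with $z=z_k$ and $\varphi=F\Pi$, and move the term $2a_ks'(z_k)F\Pi$ to the left. There it produces $\cL_k$, since $1-2a_k=-1/a_k$. On the right, substitute $s'(z_j)=a_j(s_j^2+1-\cL_j)$. The terms containing $s_j^2$ cancel, and we obtain
\begin{equation}\label{e:rec}
\av{\cL_k\Pi}=\sum_{j\ne k}\bigg(\frac{2a_j\,\av{s_k\Pi-s_j\Pi^j+\Pi_j-\cL_j\Pi_j}}{z_k-z_j}-\frac{2\,\av{(s_k-s_j)\Pi_j}}{(z_k-z_j)^2}\bigg)+\OO(\Delta).
\end{equation}
The terms $\av{\cL_j\Pi_j}$ have the same form as the left side, with a polynomial of lower degree. All other brackets are linear combinations of the $\av{s_I}$, with $|I|\le\deg\Pi+1$ in the first fraction and $|I|\le\deg\Pi$ in the second. Induction on the degree therefore gives
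\[
|\av{\cL_k\Pi}|\le C\theta^{-\deg\Pi-2}\Big(\max_{I'}\theta^{|I'|}|\av{s_{I'}}|+\Delta\Big).
\]
With \eqref{e:dF}, this proves (i).

If $d\ge1$, the same induction gives $|\av{\cL_k\Pi}|\le C(|\Psi|/d+\Delta)$. So in \eqref{e:rec} both the terms $\av{\cL_j\Pi_j}$ and the second fraction contribute $\OO(|\Psi|/d^2+\Delta)$. Now take $\Pi=\prod_{j\ne k}(s_j+\ii\tau_j)$. Then $\Pi^j=\ii\tau_j\Pi_j$, and hence
\[
\av{s_k\Pi-s_j\Pi^j+\Pi_j}=\av{(s_k-\ii\tau_j)\Pi}=\Psi_{\tau^{k,j}} .
\]
By \eqref{e:dF}, $\partial_{z_k}\Psi_\tau=-\ii a_k\tau_k\Psi_\tau-a_k\av{\cL_k\Pi}$. This proves (ii).
\end{proof}

\subsection{Stability at separated points}

Call $\bz$ \emph{$r$-separated} if $z_{n+j}$ and $z_{2n+j}$ lie in the same half-plane for each $j\le n$, and
\[
|z_k|\le6nr,\qquad1\le|\Im z_k|\le3,\qquad|\Re z_j-\Re z_k|\ge r\quad(j\ne k).
\]
For large $r$, the system in Lemma \ref{l:ode}(ii) is a small perturbation of a diagonal one. It remains so when the points move vertically.

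\begin{prop}\label{p:sep}
There is $r_0=r_0(n)\ge6$ such that, for each fixed $r\ge r_0$, we have $|\Psi(\bz)|\prec L^{-1}$ uniformly over $r$-separated $\bz$.
\end{prop}

\begin{proof}
In this proof the constants in $C$, $\OO$ and $\asymp$ depend only on $n$. Those in $\prec$ and $\OO_r$ may also depend on $r$.

Call $\eps\in\{\pm1\}^{3n}$ \emph{admissible} if $\eps_k=\sgn\Im z_k$ for all $k>n$. The first $n$ signs are free. For admissible $\eps$ and $0\le u\le L^3$, define
\begin{gather*}
z_k(u)=z_k+\ii\eps_k\big(4^k\min\{u,L^2\}+(u-L^2)_+\big),\\
\mu(u)=\exp\Big(\ii\sum_ka_k\eps_kz_k(u)\Big),\qquad\psi_\tau(u)=\mu(u)\Psi_\tau(\bz(u)).
\end{gather*}
The points first move at distinct speeds, and then at a common speed. They stay in the disc $|z|\le K/2$. Put $\tilde\Delta=|\mu|\Delta$ and $|\psi|_\perp=\max_{\tau\ne\eps}|\psi_\tau|$.

\medskip\noindent\emph{Step 1: a priori bounds.} We claim that
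\begin{equation}\label{e:apriori}
\tilde\Delta\prec L^{-4}\quad(u\ge0),\qquad\quad|\psi|\prec1,\quad|\psi|_\perp\prec u^{-1}\quad(u\ge1).
\end{equation}
Work on $\Omega$, and let $\tilde Y(z)=Y(z)+\ii z\sgn\Im z$. Then $\Re\tilde Y(\bar z)=\Re\tilde Y(z)$, and $|\tilde Y'(z)|\le5\ell/|\Im z|$ by \eqref{e:ll}. For $u\ge1$ we have $\eps_k\Im z_k(u)\ge u$ and $|z_k(u)-\ii\eps_ku|=\OO_r(\min\{u,L^2\})$. Therefore
\begin{equation}\label{e:muF}
\mu F=\exp\Big(Q\big(\tilde Y(\ii u)-\tilde Y(-\ii u)\big)+\OO_r\big(\ell\min\{1,L^2/u\}\big)\Big),\qquad Q:=\sum_{k:\,\eps_k=1}a_k .
\end{equation}
The number $Q$ is an integer, because the indices $k>n$ come in pairs with equal signs. The first term in the exponent is purely imaginary, so $|\mu F|\prec1$. Also $s_k=\ii\eps_k+\OO(\ell/u)$, and for $\tau\ne\eps$ the product defining $\Psi_\tau$ contains a factor $s_k-\ii\eps_k$. With Theorem \ref{t:loop}, this proves \eqref{e:apriori} for $u\ge1$.

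For $u\le1$ all points are $\OO_r(1)$. Those with $k>n$ have $|\Im z_k(u)|\ge1$, so for them $s_k\prec1$, $\Xi(z_k)\prec\|\Xi\|$ and $\e^{a_kY(z_k)}\prec|P(\ii)|^{a_k}$. The other points may cross the real axis. Since $|P(z)|$ increases with $|\Im z|$, we have $P(z)\prec|P(\ii)|$ for all $z=\OO_r(1)$. So the entire functions $Ps$ and $P\Xi$ satisfy
\[
|P(z)s(z)|\prec\frac{|P(\ii)|}{\min\{1,|\Im z|\}},\qquad|P(z)\Xi(z)|\prec\frac{|P(\ii)|\,\|\Xi\|}{\min\{1,|\Im z|\}}
\]
for such $z$. The denominators can be dropped: the logarithms of the left sides are subharmonic, and $\log\min\{1,|\Im z|\}$ has bounded mean on every unit circle. Multiplying these bounds and using $\sum_k a_k=0$ gives $|\mu\,\Xi(z_k)Fs_I|\prec\|\Xi\|$ for $k\notin I$. This completes the proof of \eqref{e:apriori}.

\medskip\noindent\emph{Step 2: the equations along the path.} The real parts of the points do not move, and the speeds $4^k$ are distinct. Hence $d\ge(r+\min\{u,L^2\})/2$ along the path. For $u<L^2$, Lemma \ref{l:ode}(ii) gives
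\begin{equation}\label{e:psi}
\psi_\tau'=\lambda_\tau\psi_\tau+\OO\Big(\frac{|\psi|}{r+u}+\tilde\Delta\Big),\qquad\lambda_\tau=-2\sum_{k:\,\tau_k\ne\eps_k}4^ka_k .
\end{equation}
The numbers $2\cdot4^k|a_k|$ are distinct powers of $2$, so $|\lambda_\tau|\ge1$ for $\tau\ne\eps$.

For $\tau=\eps$ we keep the next term. Note that $\eps^{k,j}=\eps$ exactly when $\eps_j\ne\eps_k$. Thus, along the whole path,
\begin{equation}\label{e:psie}
\psi_\eps'=\frac{\Gamma'}\Gamma\psi_\eps+\OO\Big(\frac{|\psi|_\perp}d+\frac{|\psi|}{d^2}+\tilde\Delta\Big),\qquad\Gamma(u)=\prod_{\eps_j=1,\ \eps_k=-1}\big(z_j(u)-z_k(u)\big)^{-2a_ja_k},
\end{equation}
with any continuous choice of branches. Every difference in this product has modulus $\asymp r+u$, and the exponents add up to $2Q^2$. Hence
\begin{equation}\label{e:Gamma}
\Big|\frac{\Gamma(u)}{\Gamma(v)}\Big|\le C\Big(\frac{r+u}{r+v}\Big)^{2Q^2}\le C,\qquad u\le v .
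\end{equation}
So \eqref{e:psie} can be integrated backward in $u$ at the cost of a constant factor.

\medskip\noindent\emph{Step 3: the range $L^2\le u\le L^3$.} Here the error term in \eqref{e:psie} is $\prec L^{-4}$, by \eqref{e:apriori}. Therefore
\[
|\psi_\eps(L^2)|\prec L^{-2Q^2}|\psi_\eps(L^3)|+L^{-1}.
\]
If $Q\ne0$, the right side is $\prec L^{-1}$. If $Q=0$, then \eqref{e:muF} gives $\mu F=1+\OO_r(\ell/L)$ on $\Omega$ at $u=L^3$. The two expectations in $\psi_\eps(L^3)$ then both equal $\prod_k(2\ii\eps_k)+\OO_r(\ell/L)$, so their difference is $\prec L^{-1}$. In either case, using \eqref{e:apriori} for the other components,
\begin{equation}\label{e:end}
|\psi(L^2)|\prec L^{-1}.
\end{equation}

\medskip\noindent\emph{Step 4: the range $0\le u\le L^2$.} We now consider all admissible $\eps$ together. By \eqref{e:apriori} and \eqref{e:end}, there is $\vartheta\prec L^{-1}$ that bounds $|\psi(L^2)|$ and $L^2\sup_u\tilde\Delta$ on every path. Let $M$ be the maximum of $|\psi(u)|$ over $0\le u\le L^2$ and over all paths. Integrate \eqref{e:psi} backward from $L^2$ if $\lambda_\tau>0$, and forward from $0$ if $\lambda_\tau<0$. Since $\int_0^\infty\e^{-|u-v|}(r+v)^{-1}\dd v\le C/(r+u)$, we obtain
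\begin{equation}\label{e:modes}
|\psi_\tau(u)|\le\frac{CM}{r+u}+\frac{C\vartheta}{L^2}+\begin{cases}\e^{u-L^2}\vartheta,&\lambda_\tau>0,\\ \e^{-u}|\psi(0)|,&\lambda_\tau<0.\end{cases}
\end{equation}
As $|\psi(0)|\le M$, the integral over $[0,L^2]$ of the error term in \eqref{e:psie} is at most $C(M/r+\vartheta)$. By \eqref{e:Gamma}, the same bound holds for $\psi_\eps$. We have shown that on every path
\begin{equation}\label{e:good}
|\psi_\tau(u)|\le C(M/r+\vartheta)\qquad\text{whenever }\lambda_\tau\ge0 .
\end{equation}

The key observation is that every $\tau$ has $\lambda_\tau\ge0$ on some path. Indeed, take the admissible $\eps$ with $\eps_k=\tau_k$ for all $k\le n$. Then only the negative exponents $a_k$ contribute to $\lambda_\tau$. All paths start at the same point $\bz$, and $|\mu(0)|\asymp1$. So \eqref{e:good} at $u=0$ gives
\[
|\Psi(\bz)|\le C(M/r+\vartheta).
\]
This bounds $|\psi(0)|$ on every path. Inserting it in \eqref{e:modes} extends \eqref{e:good} to the components with $\lambda_\tau<0$. Hence $M\le C(M/r+\vartheta)$, with $C$ depending only on $n$. For $r\ge2C$ we conclude that $M\le2C\vartheta$, and so $|\Psi(\bz)|\prec L^{-1}$.
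\end{proof}

\rem Under a real translation of all points by $y$, the leading factor $\mu^{-1}$ of $\Psi_\eps$ is multiplied by $\e^{-2\ii Qy}$. The components with $Q\ne0$ are thus the oscillating ones that an average over the energy would remove. At a fixed energy they are removed by the factor $L^{-2Q^2}$ in Step 3.

\subsection{Proof of Theorem \ref{t:mom}}

Let $\eta=\min_j|\Im\zeta_j|$ and $r=\max\{r_0,R_0+2\}$. Constants may now depend on $r$. Let $\bz^*$ be the point with $z^*_j=z^*_{n+j}=z^*_{2n+j}=\zeta_j$. Since $F(\bz^*)=1$, the quantity to be estimated is $\av{s_1\cdots s_n}$ at $\bz^*$.

First take a point $\bz$ with distinct coordinates on the torus $\{|z_k-z_k^*|=\eta/2\text{ for all }k\}$. Let $\nu_k\in\{1,\dots,3n\}$ be the rank of $\Re z_k$ in increasing order, with ties broken arbitrarily. Consider the path
\[
z_k(u)=z_k+u\,(r\nu_k+\ii\sgn\Im z_k),\qquad0\le u\le1 .
\]
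Its endpoint is $r$-separated. The mutual distances do not decrease, and are at least $ru$. So Lemma \ref{l:ode}(i) applies at $\bz(u)$ with
\[
\theta(u)=\theta_0+u/2,\qquad\theta_0=\tfrac12\min\{\eta,d(\bz)\}.
\]
The three points $z_j(u),z_{n+j}(u),z_{2n+j}(u)$ lie in one half-plane. They are at distance at least $\eta/2+u$ from the real axis, and within $C(\eta+u)$ of each other. By \eqref{e:ll}, $|F|\le\e^{C\ell}$ on $\Omega$. Hence $\Delta\prec L^{-4}\eta^{-3n}$ along the path.

By Lemma \ref{l:ode}(i), the vector $v(u)=\big(\theta(u)^{|I|}\av{s_I}(\bz(u))\big)_I$ satisfies $|v'|\le C(|v|+\Delta)/\theta$. Proposition \ref{p:sep} gives $|v(1)|\prec L^{-1}$. Since $\int_0^1\dd u/\theta\le2\log(1/\theta_0)$ and $\theta_0\le\eta$, Gronwall's inequality yields
\[
|\av{s_1\cdots s_n}(\bz)|\prec L^{-1}\theta_0^{-C}.
\]
The function $\av{s_1\cdots s_n}$ is holomorphic near the closed polydisc of radius $\eta/2$ about $\bz^*$. So the logarithm of its modulus at $\bz^*$ is at most the mean of that logarithm over the torus. We have
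\[
\log\frac1{\theta_0}\le\log\frac2\eta+\sum_{j<k}\log_+\frac\eta{|z_j-z_k|},
\]
and each term of the sum has mean $\OO(1)$ over the torus. Therefore $|\av{s_1\cdots s_n}(\bz^*)|\prec L^{-1}\eta^{-C}$. \qed

\section{Proof of main result}\label{sec:main}

We now deduce Theorem \ref{t:main}. Let $O\in C_c^\infty(\rr^n)$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. For an integer $M$ and $\zeta_j=\alpha_j+\ii\eta_j$, define the almost analytic extension
\[
\tilde O(\zeta)=\prod_{j=1}^n\bigg(\chi(\eta_j)\sum_{m=0}^M\frac{(\ii\eta_j\partial_{\alpha_j})^m}{m!}\bigg)O(\alpha).
\]
Its support lies in a bounded set independent of $M$, and $|\bar\partial_1\cdots\bar\partial_n\tilde O|\le C_M\prod_j|\eta_j|^M$. The Cauchy--Pompeiu formula in each variable gives
\[
\sum_{i_1,\dots,i_n}O(x_{i_1},\dots,x_{i_n})=\frac1{\pi^n}\int_{\cc^n}\bar\partial_1\cdots\bar\partial_n\tilde O(\zeta)\prod_{j=1}^ns(\zeta_j)\,\dd^2\zeta_1\cdots\dd^2\zeta_n .
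\]
The constant $b$ in $s$ does not contribute, since the $\bar\partial$-derivative of a compactly supported function has integral zero.

Multiply by $\Theta$, take expectations in both ensembles, and choose $M$ larger than the exponent $C$ in Theorem \ref{t:mom}. The sum on the left is $\OO(N^n)$ and $\Theta=1$ with overwhelming probability, so $\Theta$ can then be removed. We obtain
\begin{equation}\label{e:sum}
\big(\ee^{H_t}-\ee^{GOE}\big)\sum_{i_1,\dots,i_n}O(x_{i_1},\dots,x_{i_n})\prec L^{-1}.
\end{equation}
This holds for every $n$. The restriction of a test function to a diagonal is again a test function. By inclusion--exclusion, \eqref{e:sum} therefore also holds for the sum over distinct indices.

Finally, for either ensemble,
\[
\frac1{\rho^k}\int O(\alpha)\,p^{(k)}\Big(E+\frac{\alpha_1}{N\rho},\dots,E+\frac{\alpha_k}{N\rho}\Big)\dd\alpha=\frac{N^k(N-k)!}{N!}\;\ee\sum_{i_1,\dots,i_k\text{ distinct}}O\Big(\frac{x_{i_1}}\pi,\dots,\frac{x_{i_k}}\pi\Big).
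\]
The prefactor is bounded and is the same for the two ensembles. So the difference in Theorem \ref{t:main} is $\prec L^{-1}=N^{-\sigma/17}$, and hence at most $CN^{-\sigma/18}$. \qed

\appendix
\section{Properties of free convolution}\label{a:free}

In this appendix we prove Lemma \ref{l:free}. Suppose first that $V$ and $t$ are as in Theorem \ref{t:main}. Let $z=E+\ii\eta$ with $0<\eta\le1$, and put $w=z+t\,\mfc(z)=z+t\,m_V(w)$. Consider the decreasing function
\[
\phi(y)=\frac1N\sum_j\frac1{(V_j-\Re w)^2+y^2}=\frac{\Im m_V(\Re w+\ii y)}y,\qquad y>0 .
\]
The imaginary part of the equation for $w$ gives $t\,\phi(\Im w)<1$. By the Cauchy--Schwarz inequality, $|w-z|=t|m_V(w)|\le\sqrt t$. Hence $|\Re w|\le qG+\sqrt t\le G$, and \eqref{e:reg} becomes
\begin{equation}\label{e:phi}
c_1/y\le\phi(y)\le C_1/y,\qquad g\le y\le10 .
\end{equation}
In particular $t\,\phi(c_1t)\ge1$, so $g\le c_1t\le\Im w\le2$. By \eqref{e:reg} again, $c_1\le\Im m_V(w)\le C_1$.

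Let $\eta\downarrow0$ along a sequence for which $w$ converges, and keep the notation $w,\phi$ for the limits. Then \eqref{e:phi} still holds, and
\begin{equation}\label{e:wlim}
w=E+t\,m_V(w),\qquad y:=\Im w=\pi\rho t,
\end{equation}
with $c_1\le\pi\rho\le C_1$. Set $D=2C_1/c_1$. Since $g\le y\le Dy\le10$ for large $N$,
\[
\frac{c_1}{2y}\le\phi(y)-\phi(Dy)\le\frac{D^2y^2}N\sum_j\frac1{|V_j-w|^4}.
\]
Therefore
\begin{equation}\label{e:four}
\frac{y^3}{\pi\rho N}\sum_j\frac1{|V_j-w|^4}\ge c .
\end{equation}

For the GOE we have $V=0$, $t=1$ and $|E|\le1$. Take $w=(E+\ii\sqrt{4-E^2})/2$. Then $|w|=1$ and $y=\pi\rho\in[\sqrt3/2,1]$, so \eqref{e:wlim} and \eqref{e:four} hold again.

In both cases $T\asymp Nt$ and $N^\sigma\le Nt\le N$. Put $b=\Re m_V(w)/(\pi\rho)$. Then $\omega_0=T(b+\ii)=\pi\rho N(w-E)$, so that $A_j-\omega_0=\pi\rho N(V_j-w)$ and $T=\pi\rho Ny$. In these variables, \eqref{e:wlim} and \eqref{e:four} are the two statements in \eqref{e:free}. \qed

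\end{document}
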